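\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\BB}{\mathrm{BB}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tmix}{t_{\mathrm{mix}}^{\BB(G,s,m)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Mixing of the symmetric beta-binomial splitting process:\\
a short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pymar and Rivera used a chameleon process to prove that, on any finite
connected weighted graph, the symmetric beta-binomial splitting process with
rational parameter $s$ mixes within a logarithmic multiple of $H$, the largest
expected meeting time of two independent random walks. We prove their theorem
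by a direct coupling, under which particles with the same label in two copies
of the process move as coalescing random walks. With $m$ particles, the
$\varepsilon$-mixing time is at most $2H\lceil\log_2(m/\varepsilon)\rceil$.
This bound holds for every real $s>0$ and does not depend on $s$.
\end{abstract}

\section{Introduction}

Many models of wealth in econophysics place agents on the vertices of a graph
and let neighbours trade coins at random times. In the uniform reshuffling
model of \citet{DY}, two trading agents pool their coins and pick one of the
possible splits uniformly. Replacing the uniform law by a symmetric
beta-binomial law gives the symmetric beta-binomial splitting process, a
discrete relative of the KMP model of heat conduction \citep{KMP}.

\citet{PR} bounded the mixing time of this process on an arbitrary weighted
graph in terms of the meeting time of two independent random walks. Their proof
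builds a new version of the chameleon process of \citet{Morris} and
\citet{Oliveira}, and takes six sections and two appendices.

Our aim is to show that an elementary coupling is enough. Number the coins.
Whenever two agents trade, assign to \emph{every} number one of the two agents
as its destination, whether or not that coin takes part in the trade, and use
the same destinations in two copies of the process. The two coins with a given
number then perform coalescing random walks, and a union bound over the numbers
finishes the proof. The argument needs neither reversibility nor a formula for
the equilibrium distribution.

\subsection{Model and main result}

Let $G=(V,E,(r_e)_{e\in E})$ be a connected graph on $V=\{1,\ldots,n\}$,
$n\ge2$, with edge weights $r_e>0$. Put $q_e:=r_e/\sum_{f\in E}r_f$, and
abbreviate $q_{\{v,w\}}$ to $q_{vw}$. For $s>0$ and an integer $m\ge1$, the
process $\BB(G,s,m)$ is a continuous-time Markov chain $(\xi_t)_{t\ge0}$ on the
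set
\[
\Omega_{G,m}:=\Big\{\xi\in\mathbb{N}_0^V:\ \sum_{v\in V}\xi(v)=m\Big\}
\]
of configurations of $m$ identical particles. Each edge $e=\{v,w\}$ rings at
rate $q_e$. If it carries $N=\xi(v)+\xi(w)$ particles when it rings, then
$(\xi(v),\xi(w))$ becomes $(Z,N-Z)$, where $Z\sim\mathrm{BetaBin}(N,s,s)$. By
definition, this means that $Z$ is sampled in two stages:
\begin{equation}\label{e:mixture}
p\sim\mathrm{Beta}(s,s)\qquad\text{and, given $p$,}\qquad
Z\sim\mathrm{Bin}(N,p).
\end{equation}
The case $s=1$ is uniform reshuffling. Since $G$ is connected and every split
has positive probability, the chain is irreducible and has a unique equilibrium
distribution $\pi$. Writing $P_t$ for its transition kernel, we set
\[
\tmix(\varepsilon):=\inf\Big\{t\ge0:\
\max_{\zeta\in\Omega_{G,m}}\|P_t(\zeta,\cdot)-\pi\|_{\mathrm{TV}}
\le\varepsilon\Big\}.
\]

As $\E p=1/2$, the single particle of $\BB(G,s,1)$ is a random walk which jumps
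from $v$ to a neighbour $w$ at rate $q_{vw}/2$. Let $\hat M_{i,j}(G)$ be the
first time at which two independent such walks, started from $i$ and $j$,
occupy the same vertex, and put
\[
H:=\max_{i,j\in V}\E\hat M_{i,j}(G).
\]
This number does not depend on $s$. It is finite because the pair of walks is
an irreducible chain on $V^2$.

\begin{theorem}[Mixing time bound, uniform in $s$]\label{T:main}
For every real $s>0$, every finite connected graph $G$ with positive edge
weights, every $m\ge1$ and every $\varepsilon\in(0,1)$,
\begin{equation}\label{e:main}
\tmix(\varepsilon)\le 2H\Big\lceil\log_2\frac{m}{\varepsilon}\Big\rceil.
\end{equation}
In particular, if $m\ge2$ and $\varepsilon\in(0,1/4)$, then
\begin{equation}\label{e:PRform}
\tmix(\varepsilon)\le
4\log\Big(\frac{m}{\varepsilon}\Big)\max_{i,j}\E\hat M_{i,j}(G).
\end{equation}
\end{theorem}

Theorem~1 of \citet{PR} is \eqref{e:PRform} for rational $s$, with a constant
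$C(s)$ in place of $4$ and with $n+m$ in place of $m$ in the logarithm. The
value they give for $C(s)$ is unbounded on every interval, as it grows with the
denominator of $s$.

\begin{remark}[The definition of meeting]\label{R:meet}
Our $\hat M_{i,j}(G)$ is the meeting time on the graph with halved weights, as
in \citet[Section~6]{PR}. The wording in their introduction can also be read as
defining, for $i\ne j$, an earlier time $M'_{i,j}$: the first time at which the
walks are at the two ends of an edge and that edge rings for one of them, even
if that walk then stays put. The choice affects only the constant. At time
$M'_{i,j}$ the walk concerned crosses the edge with probability $1/2$, in which
case $\hat M_{i,j}(G)=M'_{i,j}$. Otherwise, by the strong Markov property, the
expected further wait is at most $H$. Hence
$H\le\max_{i\ne j}\E M'_{i,j}+H/2$, that is, $H\le2\max_{i\ne j}\E M'_{i,j}$.
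So \eqref{e:PRform} holds under this reading too, with $8$ in place of $4$.
\end{remark}

\begin{remark}[Other splitting laws]
The proof of Theorem~\ref{T:main} is unchanged if the beta law in
\eqref{e:mixture} is replaced by any law on $(0,1)$ which is symmetric about
$1/2$. Taking $p\equiv1/2$ gives \eqref{e:main} for the binomial splitting
process of \citet{QS} with equal vertex weights.
\end{remark}

We also record a lower bound. It shows that no estimate which is uniform in $s$
can improve on \eqref{e:main}, at $\varepsilon=1/4$, by more than a factor of
order $\log m$.

\begin{proposition}[Mixing time lower bound for small $s$]\label{P:lower}
For every $G$ as above, every $m\ge2$ and every $0<s\le1/(4n(1+\log m))$,
\[
\tmix(1/4)\ge H/2.
\]
\end{proposition}

\subsection{Related work}

Apart from \citet{PR}, the closest work is that of \citet{Chen}. For $s=1$ and
uniformly chosen edges, they prove that the mixing time is at most $O(\log n)$
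times that of one particle, uniformly in $m$. This is often sharper than a
meeting-time bound, and we do not recover it. They label the particles, observe
that these move independently given the edges and the variables $p$, and so
bound the total variation distance by a sum of one-particle distances in a
random environment. They control that sum through second moments and a spectral
gap estimate for the labelled two-particle chain. For large $m$ they add a
two-stage coupling, in the first stage of which two labelled copies share the
edges and the variables $p$.

We use the same labelled process, and we too pay a factor $m$ to pass to one
label. The difference lies in the estimate for that label. When the copies
share each label's destinations, the probability that they disagree about its
position is \emph{equal} to a tail probability of the meeting time. This
identity takes the place of the chameleon process in the one approach, and of
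the second-moment and spectral analysis in the other.

The labelled process also appears in \citet{CQS}, who show that its spectral
gap is determined by two particles, and, for binomial splitting, in \citet{QS}.
\citet{KQS} compare the spectral gap of the KMP model with that of a single
walk on any graph. Giving two copies the same $p$ is a familiar device, which
\citet[Section~8]{PR} themselves use in their lower bound for the line.

The remaining ingredients are classical. Building coalescing random walks from
Poisson arrows goes back to \citet{Harris}. Coupling two systems label by label
and summing meeting-time tails is a standard argument for the interchange
process. For both, see \citet[Chapter~14]{AF}.

\subsection{Road map}

The proof of Theorem~\ref{T:main} rests on one proposition. In it, $X^{k,x}$
should be thought of as the path which particle $k$ follows if it starts at
$x$. We write $\delta_x$ for the configuration with a single particle at $x$.

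\begin{proposition}\label{P:coupling}
There are $V$-valued processes $(X^{k,x}_t)_{t\ge0}$, indexed by $1\le k\le m$
and $x\in V$ and defined on one probability space, such that:
\begin{enumerate}[A.]
\item for all $x_1,\ldots,x_m\in V$, the process
$\big(\sum_{k=1}^m\delta_{X_t^{k,x_k}}\big)_{t\ge0}$ is $\BB(G,s,m)$ started
from $\sum_{k=1}^m\delta_{x_k}$;
\item for all $k$, all $x,y\in V$ and all $t\ge0$,
\[
\Prob\big(X^{k,x}_t\ne X^{k,y}_t\big)=\Prob\big(\hat M_{x,y}(G)>t\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $h(t):=\max_{i,j}\Prob(\hat M_{i,j}(G)>t)$. Given
$\zeta,\zeta'\in\Omega_{G,m}$, list their particles in any order, so that
$\zeta=\sum_k\delta_{x_k}$ and $\zeta'=\sum_k\delta_{y_k}$. Property~A couples
the processes started from $\zeta$ and $\zeta'$, and they agree at time $t$ if
$X_t^{k,x_k}=X_t^{k,y_k}$ for every $k$. By the coupling inequality, a union
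bound and Property~B,
\[
\|P_t(\zeta,\cdot)-P_t(\zeta',\cdot)\|_{\mathrm{TV}}
\le\sum_{k=1}^m\Prob\big(X_t^{k,x_k}\ne X_t^{k,y_k}\big)\le m\,h(t).
\]
Averaging over $\zeta'\sim\pi$ gives
$\|P_t(\zeta,\cdot)-\pi\|_{\mathrm{TV}}\le m\,h(t)$.

The Markov property of the pair of independent walks, applied at times
$t,2t,\ldots$, yields
\begin{equation}\label{e:submult}
h(\ell t)\le h(t)^\ell,\qquad \ell=1,2,\ldots,
\end{equation}
and $h(2H)\le1/2$ by Markov's inequality. At time $2\ell H$ the distance to
equilibrium is therefore at most $m2^{-\ell}$. Taking
$\ell=\lceil\log_2(m/\varepsilon)\rceil$ proves \eqref{e:main}. If $m\ge2$ and
$\varepsilon<1/4$, then $\log_2(m/\varepsilon)>3$, so
$2\ell\le\frac83\log_2(m/\varepsilon)\le4\log(m/\varepsilon)$. This proves
\eqref{e:PRform}.
\end{proof}

\subsection{Outline of the rest of the paper}

Section~\ref{S:graphical} defines the processes $X^{k,x}$, and
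Section~\ref{S:proof} checks their two properties, which completes the proof of
Theorem~\ref{T:main}. Section~\ref{S:lower} proves Proposition~\ref{P:lower}
and is not needed for the theorem.

\section{Graphical construction of the labelled process}\label{S:graphical}

Let $\tau_1<\tau_2<\cdots$ be the points of a Poisson process of rate $1$.
Independently of these times, and independently for each $r\ge1$, sample:
\begin{enumerate}
\item an edge $e_r=\{v_r,w_r\}$, written with $v_r<w_r$, such that
$\Prob(e_r=e)=q_e$;
\item a variable $p_r\sim\mathrm{Beta}(s,s)$, independent of $e_r$;
\item \emph{destinations} $D_r(1),\ldots,D_r(m)$ which, given $e_r$ and $p_r$,
are independent, each being $v_r$ with probability $p_r$ and $w_r$ otherwise.
\end{enumerate}
The path $X^{k,x}$ starts at $x$, is constant between the times $\tau_r$, and
obeys
\begin{equation}\label{e:rule}
X^{k,x}_{\tau_r}=
\begin{cases}
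D_r(k)&\text{if }X^{k,x}_{\tau_r-}\in e_r,\\[2pt]
X^{k,x}_{\tau_r-}&\text{otherwise.}
\end{cases}
\end{equation}
Paths with different labels are dependent, but the rule for label $k$ never
refers to the position of another particle. This is what allows us to study one
label at a time.

\section{Proof of Proposition~\ref{P:coupling}}\label{S:proof}

\begin{proof}[Proof of Property A]
Edge $e$ rings at rate $q_e$, as it should. Condition on the ring times, on
everything sampled at the first $r-1$ rings, and on $e_r$. This determines the
set $S=\{k:X^{k,x_k}_{\tau_r-}\in e_r\}$ of labels on the ringing edge, and
leaves $p_r$ with law $\mathrm{Beta}(s,s)$. Given $p_r$ as well, the number of
$k\in S$ with $D_r(k)=v_r$ is $\mathrm{Bin}(|S|,p_r)$. By \eqref{e:mixture} and
\eqref{e:rule}, the update therefore puts a $\mathrm{BetaBin}(|S|,s,s)$ number
of the $|S|$ particles on $v_r$, puts the rest on $w_r$, and moves nothing
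else. This is the update of $\BB(G,s,m)$.
\end{proof}

\begin{proof}[Proof of Property B]
Fix $k$. Say that there is an \emph{arrow} $v\to w$ at time $\tau_r$ if
$e_r=\{v,w\}$ and $D_r(k)=w$. The pairs $(e_r,D_r(k))$, $r\ge1$, are i.i.d.,
and given $e_r$ the destination $D_r(k)$ is uniform on its two ends, because
$\E p_r=1/2$. By Poisson thinning, the arrows along the different oriented
edges form independent Poisson processes, with $v\to w$ occurring at rate
$q_{vw}/2$.

Rule \eqref{e:rule} says that an arrow $v\to w$ takes a path with label $k$
from $v$ to $w$, and does not move one which is anywhere else, including at
$w$. Hence $(X^{k,x},X^{k,y})$ is a Markov chain on $V^2$. While its two
coordinates differ, no arrow moves both, and each jumps from its current vertex
$v$ to a neighbour $w$ at rate $q_{vw}/2$. These are exactly the rates of two
independent walks, so the first time at which the coordinates agree has the law
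of $\hat M_{x,y}(G)$. From then on they follow the same arrows and stay
together. Thus they differ at time $t$ if and only if that first time exceeds
$t$.
\end{proof}

\section{Lower bound for small \texorpdfstring{$s$}{s}}\label{S:lower}

When $s$ is small, the particles are likely to form a single pile in
equilibrium, and two particles which start apart must meet before such a pile
can form.

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Write $(a)_k=a(a+1)\cdots(a+k-1)$. The equilibrium is the
Dirichlet-multinomial law
\[
\pi(\xi)=\frac{m!}{(ns)_m}\prod_{v\in V}\frac{(s)_{\xi(v)}}{\xi(v)!},
\]
since an update resamples the two ends of an edge from this law conditioned on
the other vertices. Let $F$ be the set of configurations with at least two
occupied vertices. Then
\[
\pi(F)=1-\frac{n\,(s)_m}{(ns)_m}
=1-\prod_{k=1}^{m-1}\frac{k+s}{k+ns}
\le\sum_{k=1}^{m-1}\frac{ns}{k}\le ns(1+\log m)\le\frac14.
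\]

In the construction of Section~\ref{S:graphical}, start particles $1$ and $2$
at distinct vertices $i$ and $j$, and any others anywhere. Let $\sigma$ be the
first time at which both lie on a ringing edge. Before $\sigma$ they occupy
distinct vertices. When they are at $v$ and $w$, each crosses any incident edge
$e\ne\{v,w\}$ at rate $q_e/2$, with the other staying put. If $\{v,w\}$ is an
edge, then $\sigma$ occurs at rate $q_{vw}=q_{vw}/2+q_{vw}/2$, the rate at
which independent walks at $v$ and $w$ meet. So $\sigma$ has the law of
$\hat M_{i,j}(G)$.

Now take $t=\tmix(1/4)$. Since $\sigma>t$ implies $\xi_t\in F$,
\[
\Prob(\hat M_{i,j}(G)>t)\le\Prob(\xi_t\in F)\le\pi(F)+\frac14\le\frac12.
\]
Thus $h(t)\le1/2$, which forces $t>0$, and \eqref{e:submult} gives
$H\le t\sum_{\ell\ge0}h(\ell t)\le2t$.
\end{proof}

\end{document}
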